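# Percolation in the blockmodel with blocks of arbitrary size and structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical blockmodel joins $K$ random graphs of $R$ nodes by randomly placed global edges. The threshold formula of Bujok, Fronczak and Fronczak for this model breaks down when the blocks are close to their own threshold. We describe the transition uniformly in $R$ and in the structure of the block, which may be any random graph with independent edges. The giant component obeys a self-consistent equation, with a sub-Gaussian error bound whose constants are absolute. Whenever $K\to\infty$, the cluster sizes in the critical window follow the Erdős–Rényi limit law, with no condition on the block. Just above the window the giant component is asymptotically normal. For classical blocks of mean degree one, the critical global degree is of order $R^{-1/3}$, and we determine the crossover functions of the threshold and of the order parameter.

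**PACS.** 64.60.ah Percolation – 64.60.aq Networks – 02.50.Cw Probability theory

## 1 Introduction

Many real networks are assembled from smaller ones. Households are linked by casual contacts, and local computer networks by a backbone. Whether such a system holds together is a percolation problem on two levels, involving both the clusters inside the modules and the links between them.

The simplest model of this kind is the classical blockmodel [1]. Its $N=KR$ nodes form $K$ blocks of size $R$. Two nodes are joined with probability $p$ within a block and with probability $q$ otherwise. Write $\langle k\rangle=pR$ and $\langle k^*\rangle=q(N-R)$ for the local and global mean degrees. Bujok, Fronczak and Fronczak [2] derived an approximate equation for the relative size $G$ of the giant component, together with the threshold

$$\langle k^*\rangle_c=\Big[S^2R+\frac{1}{1-\langle k\rangle+\langle k\rangle S}\Big]^{-1},\tag{1}$$

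where $S$ is the largest root of $S=1-e^{-\langle k\rangle S}$. At $\langle k\rangle=1$ this formula gives zero, contrary to their simulations. They repaired it by inserting measured values of $S$.

Several limits of the model are understood rigorously. For fixed $R$, Ball, Mollison and Scalia-Tomba [3] obtained a central limit theorem and the relations

$$G=\mathbb E\big[1-e^{-\langle k^*\rangle Gs}\big],\qquad \langle k^*\rangle_c=1/\mathbb E s,\tag{2}$$

where $s$ is the size of the local cluster of a random node. For fixed $K$, the giant component, its fluctuations and a critical regime are treated in [4], [5] and [6]. Ball, Sirl and Trapman [7] proved limit theorems for large blocks that are individually supercritical. Recent studies use generating functions [8] or branching approximations [9], and the latter rederives (2). There are also general results on adding random edges to a given collection of clusters [10–12], under conditions on the moments of the cluster sizes.

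In this paper we show that no restriction on the size, the phase or the moments of the block is needed. It may be a critical random graph, a piece of a percolating lattice, or another blockmodel. We prove three results.

1. Equation (2) holds with a sub-Gaussian bound on the *relative* error. The bound is valid for all finite $K$ and $R$, and is informative from the edge of the critical window onwards.
2. For $K\to\infty$, the critical window always has the limit law found by Aldous [11] for classical random graphs.
3. Above the window, the giant component satisfies a central limit theorem.

For $R=1$ these reduce to known results [13, 11, 14]. What is new is their validity for every block. This rests on Hutchcroft's universal tail bound for percolation clusters [15], which we combine with a Poisson-type bound for sums over clusters and an exact random version of (2).

Section 2 contains estimates for a single block. In Section 3 we prove the three results. In Section 4 we apply them to classical blocks and find the replacement for (1). Section 5 is a summary.

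## 2 Percolation in a single block

Our aim here is to obtain estimates whose constants do not depend on the block. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

A *block* is a random graph on $R\ge1$ nodes in which each pair $\{i,j\}$ is an edge independently, with its own probability $p_{ij}\in[0,1]$. Its components are the *local clusters*. The sum $\sum_U$ runs over them, and $U_i$ is the cluster of node $i$. Define the moments $m_j$, the susceptibility $\chi$ and the cutoff size $\zeta$ by

$$m_j=\mathbb E\sum_U|U|^j,\qquad \chi=\frac{m_2}{R},\qquad \mathbb E\sum_U|U|^3e^{|U|/\zeta}=2m_3 .$$

The exponential series and Markov's inequality give

$$m_{j+3}\le 2\,j!\,\zeta^jm_3,\qquad \mathbb E\sum_{|U|\le2\zeta}|U|^3\ge \frac{m_3}{2}.\tag{3}$$

Give every node an independent exponential clock of rate one. Let $\xi_U$ be the smallest clock in $U$, so that $\xi_U$ has rate $|U|$. Put

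$$A(t)=\sum_U|U|\mathbf 1_{\xi_U\le t},\qquad \bar A(t)=\sum_U|U|(1-e^{-t|U|}),\qquad a(t)=\mathbb EA(t).$$

Thus $\bar A$ is the conditional mean of $A$ given the graph, and both $\bar A$ and $a$ are concave. We also need

$$D(t)=a(t)-ta'(t),\qquad V(t)=\mathbb E\sum_U|U|^2(1-e^{-t|U|})e^{|U|/\zeta}\le 2m_3t .$$

The first lemma says that sums over clusters fluctuate no more than compound Poisson variables. Its proof adapts the differentiation argument behind Janson's inequality [16].

**Lemma 1.** *Let $f\ge0$ with $f(x)/x$ nondecreasing, let $0<t\le\infty$, and put $X=\sum_Uf(|U|)\mathbf 1_{\xi_U\le t}$. For every real $\theta$,*

$$\ln\mathbb Ee^{\theta X}\le\mathbb E\sum_U(1-e^{-t|U|})\big(e^{\theta f(|U|)}-1\big).$$

*In particular, $\operatorname{Var}X\le\mathbb E\sum_U(1-e^{-t|U|})f(|U|)^2$.*

*Proof.* For a set $I$ of nodes, let $X_I$ be the same sum computed after deleting $I$. Node $i$ contributes $|U_i|^{-1}f(|U_i|)\mathbf 1_{\xi_{U_i}\le t}$ to $X$, and deletion can only shrink clusters. Hence $X_I\le X$.

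Let $E_I$ be the event that $I$ is a cluster and $\xi_I\le t$. It is independent of $X_I$, and on it $X=f(|I|)+X_I$. So $\psi(\theta)=\mathbb Ee^{\theta X}$ satisfies

$$\psi'(\theta)=\sum_I\mathbb P(E_I)\,f(|I|)\,e^{\theta f(|I|)}\,\mathbb Ee^{\theta X_I}.$$

The last factor is at most $\psi(\theta)$ for $\theta\ge0$, and at least $\psi(\theta)$ for $\theta\le0$. Integrating $\psi'/\psi$ from $0$ to $\theta$ gives the claim in both cases. The variance bound follows from the terms of order $\theta^2$. ∎

**Lemma 2.** *For every block, $\zeta^3\le Cm_3$ and $m_3^{2/3}\le Cm_2$. Moreover, for $t>0$ and $u=\min(t,1/\zeta)$,*

$$D(t)\ge c\,m_3u^2,\qquad V(t)\le CD(t)/u .\tag{4}$$

*Proof.* For the first bound we repeat Hutchcroft's argument [15]. Let $n\ge1$ be the largest integer with $\mathbb P(\max|U|\ge n)>1/2$. Then $m_3\ge n^3/2$ and $\mathbb P(\max|U|>n)\le1/2$.

A tree with at least three edges splits at its centroid into two subtrees, each holding at least a third of the edges. So a tree with at least $n$ edges is an edge-disjoint union of subtrees having between $n$ and $3n$ edges. If $|U_i|>3jn$, a spanning tree of $U_i$ yields at least $j$ such subtrees, one of which contains $i$. The van den Berg–Kesten (BK) inequality [17] gives

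$$\mathbb P(|U_i|>3jn)\le2^{1-j}\,\mathbb P(|U_i|>n).$$

Since $e^{1/2}<2$ and $n^2\sum_i\mathbb P(|U_i|>n)\le m_3$, summing over $j$ gives $\sum_i\mathbb E|U_i|^2e^{|U_i|/(6n)}\le Cm_3$. By Jensen's inequality $\zeta\le Cn$, and so $\zeta^3\le Cm_3$. Then (3) gives $m_2\ge m_3/(4\zeta)\ge c\,m_3^{2/3}$.

Next, $D(t)=\mathbb E\sum_U|U|\,[1-(1+t|U|)e^{-t|U|}]$. The bracket increases with $t$ and lies between two constant multiples of $\min(t|U|,1)^2$. So (3) gives the first bound in (4).

For $t\le1/\zeta$, the second bound follows from $V(t)\le2m_3t$. Let $t>1/\zeta$. For $x\le\zeta$ we have $x^2\min(tx,1)\le\zeta x\min(tx,1)^2$, so clusters of size at most $\zeta$ contribute at most $C\zeta D(t)$ to $V(t)$. Larger clusters contribute at most $2m_3/\zeta\le C\zeta D(t)$. ∎

Now take $K$ independent copies of the block, indexed by $b$, and put $Z_b=A_b-a$.

**Lemma 3.** *For $t,y>0$ and $0<\theta\le1/(2\zeta)$, each of the variables*

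$$\max_{k\le K}\Big|\sum_{b\le k}\big(\bar A_b(t)-a(t)\big)\Big|,\qquad \max_{k\le K}\,\sup_{t'\le t}\Big|\sum_{b\le k}\big(A_b(t')-\bar A_b(t')\big)\Big|$$

*exceeds $y$ with probability at most $4\exp(-\theta y+2\theta^2KV(t))$.*

*Proof.* By Doob's inequality in $k$, it suffices to bound the exponential moments for $k=K$. Lemma 1 with $f(x)=x$ gives

$$\mathbb Ee^{\pm\theta Z_1(t)}\le e^{\theta^2V(t)/2}\qquad(0\le\theta\le1/\zeta).\tag{5}$$

By Jensen's inequality the same holds for $\bar A_1(t)-a(t)$. This settles the first variable.

For the second, condition on the graphs. Symmetrization bounds the exponential moment by

$$\mathbb E\exp\Big(2\theta\sup_{t'\le t}\Big|\sum\pm|U|\mathbf 1_{\xi_U\le t'}\Big|\Big),$$

where the signs are independent and the sum covers all blocks. Given the clocks, the supremum is a maximum of partial sums of independent symmetric variables. By Lévy's inequality, the expectation is at most $4\,\mathbb E\prod_{\xi_U\le t}\cosh(2\theta|U|)$. Lemma 1 with the convex function $f(x)=\ln\cosh(2\theta x)$ bounds this by $4e^{2\theta^2KV(t)}$. ∎

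**Lemma 4.** *For $t,\Delta\ge0$ and $k\le K$,*

$$\mathbb EZ_1(t)^4\le Cm_3t\max(m_3t,\zeta^2),\tag{6}$$

$$\mathbb E\sup_{t\le t'\le t+\Delta}\Big|\sum_{b\le k}\big(Z_b(t')-Z_b(t)\big)\Big|^2\le Ckm_3\Delta(1+\zeta\Delta).\tag{7}$$

*Let $K\to\infty$, with the block depending on $K$ in any way, and put $\omega=(Km_3)^{-1/3}$. Then, locally uniformly in $z\ge0$, the process $\omega\sum_bZ_b(z\omega)$ converges in law to a standard Brownian motion, and $\omega\max_b|Z_b(z\omega)|\to0$ in probability.*

*Proof.* Use (5) with $\theta^{-2}=\max(m_3t,\zeta^2)$. It gives $\theta^4\,\mathbb EZ_1(t)^4/24\le\mathbb E\cosh(\theta Z_1(t))-1\le2\theta^2m_3t$, which is (6).

Write $Z_b=M_b+Y_b$, where

$$M_b(t)=A_b(t)-\sum_U|U|^2\min(t,\xi_U).$$

Given the graph, $M_b$ is a martingale with quadratic variation $[M_b](t)=\sum_U|U|^2\mathbf 1_{\xi_U\le t}$. The mean of $[M_b](t)$ is $m_3t+O(m_4t^2)$ and grows at rate at most $m_3$. Its variance is at most $m_5t$ by Lemma 1.

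The derivative $Y_b'=\sum_U|U|^2-[M_b]-a'$ has mean zero. By Lemma 1 and (3), its variance is at most $4m_4\le8\zeta m_3$. Doob's inequality for $M$ and the Cauchy–Schwarz inequality for $Y$ now give the two terms of (7).

By Lemma 2, $\zeta\omega\le CK^{-1/3}\to0$. For bounded $z$, the suprema of $\omega|\sum_bY_b(z\omega)|$ and $\omega\max_b|Y_b(z\omega)|$ have second moments $O(\zeta\omega)$, so they vanish. Also $\omega^2\sum_b[M_b](z\omega)\to z$ in probability. Finally, Burkholder's inequality gives

$$\omega^4\sum_b\mathbb E\sup_{t\le z\omega}M_b(t)^4\le C\big(z^2/K+z\zeta^2\omega^2\big)\to0 .$$

This controls both the maximum over $b$ and the largest jump. The martingale central limit theorem [18, Theorem 7.1.4] completes the proof. ∎

## 3 Percolation in the blockmodel

Take $K\ge2$ independent copies of a block. Join each pair of nodes from different blocks independently with probability $q\in(0,1)$. Let $N_1\ge N_2\ge\dots$ be the component sizes of the resulting graph, and put

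$$\beta=-\ln(1-q),\qquad \kappa=\beta(N-R),\qquad \rho=\kappa\chi=\beta(K-1)m_2 .$$

We start from an exact, random form of the self-consistent equation. For $h\ge0$, let $(t_b)$ be the least nonnegative solution of

$$t_b=h+\beta\sum_{b'\ne b}A_{b'}(t_{b'}),\qquad b=1,\dots,K,\tag{8}$$

and put $T(h)=\sum_bA_b(t_b)$. Iteration from zero reaches this solution in finitely many steps. The construction goes back to Sellke [19], and related versions appear in [3, 20].

**Lemma 5.** *The process $T$ has the same finite-dimensional laws as $\tilde T(h)=\sum_iN_i\mathbf 1_{\eta_i\le h}$, where, given the graph, the $\eta_i$ are independent exponentials with rates $N_i$.*

*Proof.* Fix the local clusters and finitely many increasing values of $h$. The iteration grows a set of reached clusters. Define the field of a cluster $U$ as $h$ plus $\beta$ times the number of reached nodes outside its block. Each step adds the clusters whose field is at least $\xi_U$. When nothing is added, $h$ is raised to its next value. Given the past, each unreached $U$ is added independently with probability $1-e^{-|U|\Delta}$, where $\Delta$ is the latest increase of its field.

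Now explore the graph instead, adding $U$ when $\xi_U\le h$ or when $U$ has a global edge to a reached node. Since $1-q=e^{-\beta}$, the transition probabilities are the same. This exploration reaches exactly the components whose smallest clock is at most $h$. ∎

Replacing each $A_b$ in (8) by its mean, with $h=0$ and $t_b=\kappa G$, gives

$$G=\frac1R\,\mathbb E\sum_U|U|\big(1-e^{-\kappa G|U|}\big).\tag{9}$$

This is (2) with $\kappa$ in place of $\langle k^*\rangle$. By concavity it has a positive root exactly when $\rho>1$, and that root is unique. We denote it by $G$ and put

$$t_*=\kappa G,\qquad \rho_*=\frac{\kappa\,a'(t_*)}{R}<1,\qquad \Omega=NG(1-\rho_*)\min(t_*,1/\zeta).$$

The critical cluster size $L$, the relative width $w$ of the window and the position $\lambda$ in the window are

$$L=\frac{K^{2/3}m_2}{m_3^{1/3}},\qquad w=\frac{m_3^{2/3}}{K^{1/3}m_2},\qquad \lambda=\frac{\rho-1}{w}.\tag{10}$$

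By Lemma 2, $w\le CK^{-1/3}$ for every block. For bounded $\rho$, the relative difference between $\kappa$ and $\langle k^*\rangle$ is $O(\beta)=O(wK^{-2/3})$, which is negligible even within the window.

**Theorem 1 (finite networks).** *The following hold for every block and every $K\ge2$.*

*(a) If $\rho<1$, then $\mathbb E\sum_iN_i^2\le L^2/|\lambda|$.*

*(b) If $\rho>1$, then $\Omega\ge c\min(\lambda^3,K)$, and for all $0<\delta\le1$,*

$$\mathbb P\big(|N_1-NG|>\delta NG\ \text{ or }\ N_2>\delta NG\big)\le C e^{-c\delta^2\Omega}.$$

Let $W$ be a standard Brownian motion. Let $\gamma(\lambda)$ be the ranked lengths of the excursions of $W(z)+\lambda z-z^2/2$ above its running minimum. Consider the classical random graph with $n$ nodes and edge probability $n^{-1}+\lambda n^{-4/3}$. Aldous [11] proved that its ranked component sizes, divided by $n^{2/3}$, converge in law to $\gamma(\lambda)$ in $\ell^2$.

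In the next two theorems, the block and $q$ may depend on $K$ in any way.

**Theorem 2 (critical window).** *If $K\to\infty$ and $\lambda\to\lambda_0\in\mathbb R$, then $(N_i/L)_{i\ge1}$ converges in law to $\gamma(\lambda_0)$ in $\ell^2$.*

**Theorem 3 (fluctuations).** *If $K\to\infty$, $\lambda\to\infty$ and $t_*\zeta=O(1)$, then*

$$\frac{(1-\rho_*)(N_1-NG)}{\sqrt{K\operatorname{Var}A(t_*)}}$$

*converges in law to a standard normal variable. The condition on $t_*\zeta$ holds for every block when $\lambda=o(K^{1/3})$. In that range $NG\sim2\lambda L$ and $K\operatorname{Var}A(t_*)/(1-\rho_*)^2\sim2L^2/\lambda$.*

In Section 4 we show that, for classical blocks, the condition holds whenever $\rho$ is bounded.

### Reduction to one variable

Let $X^-(t)$ and $X^+(t)$ be the minimum and the maximum over $b$ of $\sum_{b'\ne b}A_{b'}(t)-t/\beta$. Put $\tau=\tau(h)=\min_bt_b$. Monotonicity of (8) gives

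$$X^-(\tau)\le-h/\beta,\qquad\text{and}\qquad X^+(t)\le-h/\beta\ \Longrightarrow\ \max_bt_b\le t.\tag{11}$$

Equation (8) also gives, for each $b$,

$$T=A_b(t_b)+\frac{t_b-h}{\beta}=\frac1{\beta(K-1)}\sum_{b'}(t_{b'}-h).\tag{12}$$

With $\phi(t)=a(t)-m_2t/\rho$ we have

$$\Big|X^\pm(t)-(K-1)\phi(t)-\sum_bZ_b(t)\Big|\le\max_b|Z_b(t)|.\tag{13}$$

For $\rho>1$, write $D=D(t_*)$ and $u=\min(t_*,1/\zeta)$. Then

$$a(t_*)=RG,\qquad \phi(t_*)=0,\qquad D=RG(1-\rho_*),\qquad \Omega=KDu .$$

The function $\phi$ is concave, with slope $-D/t_*$ at $t_*$. The function $\phi(t)/t$ is convex, since $(1-e^{-tx})/t=\int_0^xe^{-ty}dy$, and its slope at $t_*$ is $-D/t_*^2$. The two tangent lines give

$$x(1-x)D\le\phi(xt_*)\le(1-x)D\qquad(x\ge0).\tag{14}$$

### Proof of Theorem 1

(a) A self-avoiding path with $j$ global edges contains $j+1$ disjoint local segments, with consecutive segments in different blocks. Summing the local connection probability over both ends of a segment gives $m_2$. By the BK inequality and $q\le\beta$,

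$$\mathbb E\sum_iN_i^2\le\sum_{j\ge0}K\big((K-1)q\big)^jm_2^{j+1}\le\frac{Km_2}{1-\rho}=\frac{L^2}{|\lambda|}.$$

(b) Recall that $\omega=(Km_3)^{-1/3}$, so $w=\omega m_3/m_2$ and $L=Km_2\omega$. From $m_2t_*/\rho=a(t_*)\ge m_2t_*-m_3t_*^2/2$ we get

$$t_*\ge2(1-1/\rho)\,m_2/m_3\ge\omega\min(\lambda,1/w).$$

Lemma 2 now gives $\Omega\ge cKm_3u^3\ge c\min(\lambda^3,K)$.

It suffices to prove the probability bound for $\delta\le1/6$, with $6\delta$ in place of $\delta$ in the event. Define three times by

$$a(s_1)=\delta RG,\qquad s_2=(1-\delta)t_*,\qquad s_3=(1+\delta)t_* .$$

Concavity gives $s_1\le\delta t_*$. We claim that

$$\phi(s_1)\ge\delta D/4,\qquad \phi(s_2)\ge\delta D/4,\qquad\phi(s_3)\le-\delta D .$$

If $s_1\le\delta t_*/2$, then $\phi(s_1)=RG(\delta-s_1/t_*)\ge\delta D/2$. All the other cases follow from (14).

Put $y=\delta KD/100\le\delta NG/100$. Let $\mathcal E_\delta$ be the event that the first variable of Lemma 3 is at most $y$ at $s_1,s_2,s_3$, and the second is at most $y$ at $s_3$. By (4), $V(s_3)\le2V(t_*)\le CD/u$. Choosing $\theta=c\delta u$ with $c$ small gives $\mathbb P(\mathcal E_\delta)\ge1-16e^{-c\delta^2\Omega}$.

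On $\mathcal E_\delta$, each of the two kinds of error is at most $2y$ for a single block, and at most $3y$ for a sum over all blocks but one. For each $b$, the function $\sum_{b'\ne b}\bar A_{b'}(t)-t/\beta$ is concave and vanishes at zero. At $s_1$ and $s_2$ it is at least $(K-1)\delta D/4-3y\ge9y$. Hence

$$X^-\ge-3y\ \text{ on }[0,s_2],\qquad X^->0\ \text{ on }[s_1,s_2].$$

Also $X^+(s_3)\le-(K-1)\delta D+6y\le-4y$.

Put $h_1=4\beta y$. By (11), for every $h\le h_1$ we have $\tau(h)\notin[s_1,s_2]$ and $\max_bt_b\le s_3$. Moreover $\tau(h_1)>s_2$. This leaves two cases.

- If $\tau<s_1$, apply (12) to the minimizing block. This gives $T\le a(s_1)+4y+s_1/\beta\le2\delta NG$.
- If $\tau>s_2$, then $Ka(s_2)-2y\le T\le Ka(s_3)+2y$. By concavity of $a$, $|T-NG|\le2\delta NG$.

Apply Lemma 5 to the rational multiples of $h_1$. With probability at least $\mathbb P(\mathcal E_\delta)$, the step function $\tilde T$ stays in these two ranges on $[0,h_1]$ and ends in the second. It starts at zero, and each of its jumps is the size of one component. Hence $N_1\ge(1-4\delta)NG$, while $\tilde T(h_1)\le(1+2\delta)NG$.

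A component of size at least $\delta NG$ has $\eta_i>h_1$ with conditional probability at most $e^{-h_1\delta NG}$. Since $\beta NG\ge t_*\ge u$, this is at most $e^{-\delta^2\Omega/25}$. Excluding this event for $i=1,2$ gives $N_1\le(1+2\delta)NG$ and $N_2\le6\delta NG$. ∎

### Proof of Theorem 2

We have $\rho\to1$ and $\phi(t)=m_2t(1-1/\rho)-m_3t^2/2+O(\zeta m_3t^3)$. Hence $\omega(K-1)\phi(z\omega)\to\lambda_0z-z^2/2$. By (13) and Lemma 4, the two processes $\omega X^\pm(z\omega)$ converge jointly, locally uniformly, to the same limit $W(z)+\lambda_0z-z^2/2$.

Let $H(r)$ be the first time at which this limit equals $-r$. For fixed $r>0$, the limit almost surely takes values below $-r$ immediately after $H(r)$. For $h=r/L$ we have $\omega h/\beta\to r$ and $h/\omega=rw\to0$. By (11), both $\min_bt_b/\omega$ and $\max_bt_b/\omega$ converge to $H(r)$. By (12), so does $T(r/L)/L$.

Put $x_i=N_i/L$. Lemma 5 shows that

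$$\Sigma(r)=\sum_ix_i\mathbf 1_{\eta_i'\le r}\ \longrightarrow\ H(r)\tag{15}$$

in finite-dimensional laws, where $\eta'_i=L\eta_i$ has rate $x_i$.

It remains to recover $x$ from $\Sigma$. Given $x$, we have $\Sigma(1)\ge x_1$ with probability at least $1-e^{-x_1}$, so $x_1$ is tight. The conditional mean of $\Sigma(1)$ is at least $\|x\|_2^2/(1+x_1)$, and its conditional variance is at most $x_1$ times that mean. By Chebyshev's inequality, $\|x\|_2$ is tight too.

Along a subsequence, $(\|x\|_2^2,x_1,x_2,\dots)$ therefore converges in law, in the product topology, to $(d+\|y\|_2^2,y_1,y_2,\dots)$ with $d\ge0$. The terms of $\Sigma(r)$ with $i>n$ have conditional mean $r(1+O(rx_n))\sum_{i>n}x_i^2$ and conditional variance at most $rx_n\|x\|_2^2$. Since $x_n\le\|x\|_2/\sqrt n$, the limit of $\Sigma$ is

$$dr+\sum_iy_i\mathbf 1_{\eta_i''\le r},$$

where the $\eta_i''$ are conditionally independent exponentials with rates $y_i$. The ranked jumps of this process are $y$, and its drift is $d$. So by (15) the law of $(d,y)$ is determined by $H$, and does not depend on the blocks or on the subsequence.

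For $R=1$ the model is the classical random graph, and Aldous's theorem gives $d=0$ and $y=\gamma(\lambda_0)$ in law. The same therefore holds for all blocks. Convergence of the coordinates together with the norm is convergence in $\ell^2$. ∎

### Proof of Theorem 3

In this proof, implicit constants may depend on the bound for $t_*\zeta$. Theorem 1 gives $\Omega\to\infty$. By conditioning on the graph, and by Lemma 1,

$$\mathbb E\sum_U|U|^2e^{-t_*|U|}(1-e^{-t_*|U|})\le\operatorname{Var}A(t_*)\le m_3t_* .\tag{16}$$

With (3), this gives $\sigma^2:=K\operatorname{Var}A(t_*)\asymp Km_3t_*$. Also $D\asymp m_3t_*^2$ and $\Omega\asymp Km_3t_*^3$. Hence

$$\sigma t_*\asymp\Omega^{1/2},\qquad KD\asymp\sigma\,\Omega^{1/2}.$$

By (6), $K\,\mathbb EZ_1(t_*)^4/\sigma^4=O(1/K+1/\Omega)$. So $\max_b|Z_b(t_*)|=o_P(\sigma)$. By Lyapunov's theorem, $Z/\sigma$ is asymptotically standard normal, where $Z=\sum_bZ_b(t_*)$.

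Take $\delta=\Omega^{-1/3}$, so that $KD\delta^2=o(\sigma)$. Combine (13) and (14) with (7), applied to the full sum and to each single block. Uniformly for $|x-1|\le\delta$,

$$X^\pm(xt_*)=(K-1)D(1-x)+Z+o_P(\sigma).\tag{17}$$

Let $h=\beta\sigma\Omega^{-1/4}$. Then $h/\beta=o(\sigma)$ and $hNG\asymp\Omega^{1/4}$. By Theorem 1, with probability tending to one, $\eta_1\le h$ and $\tilde T(h)\ge N_1\ge NG/2$. On $\mathcal E_\delta$, the inequality $T(h)\ge NG/2$ forces $\tau(h)>(1-\delta)t_*$. Therefore (11) and (17) give, uniformly in $b$ and for both fields $h$ and $3h$,

$$\frac{t_b}{t_*}=1+\frac{Z+o_P(\sigma)}{(K-1)D}.$$

By (12), both $T(h)$ and $T(3h)$ equal $NG+(Z+o_P(\sigma))/(1-\rho_*)$. Thus $\tilde T(h)$ obeys the asserted limit law, and $\tilde T(3h)-\tilde T(h)=o_P(\sigma/(1-\rho_*))$.

By Theorem 1, $hN_2\le h\delta NG\le1/4$ with probability tending to one. Given such a graph, $\mathbb P(\eta_i\le h)\le\mathbb P(h<\eta_i\le3h)$ for every $i\ge2$. So $\sum_{i\ge2}N_i\mathbf 1_{\eta_i\le h}$ is stochastically dominated by $\tilde T(3h)-\tilde T(h)$ and is negligible. Hence $N_1$ obeys the same limit law as $\tilde T(h)$.

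Finally, let $\lambda=o(K^{1/3})$. Since $1-(1-e^{-x})/x\ge c\min(x,1)$, (3) gives

$$\lambda w\ge1-\frac1\rho=1-\frac{a(t_*)}{m_2t_*}\ge\frac{c\,m_3u}{m_2}.$$

So $u\zeta\le C\lambda\omega\zeta\to0$, which forces $t_*\zeta\to0$. Taylor expansion, with (3) and (16), now gives $t_*\sim2\lambda\omega$, $1-\rho_*\sim\lambda w$ and $\sigma^2\sim Km_3t_*$. The last assertions follow from $NG\sim Km_2t_*$ and $L\omega w=1$. ∎

### Sharpness

In the range of Theorem 3, the relative fluctuations of $N_1$ are of order exactly $\Omega^{-1/2}$. So the exponent in Theorem 1 has the right order there.

When the blocks are complete graphs, the model reduces to a classical random graph on $K$ nodes. This example attains $w=K^{-1/3}$ and shows that Theorem 2 can fail for bounded $K$. It also shows that Theorem 3 needs some upper restriction on $\rho$: at $\rho=\ln K$, the number of blocks outside the giant component is asymptotically Poisson.

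## 4 Classical blocks near their own threshold

We now return to $p_{ij}=p$. For finite $R$, the size $s$ of the local cluster of a node has the law

$$\mathbb P(s=n)=\binom{R-1}{n-1}P_n\,(1-p)^{n(R-n)}.$$

Here $P_n$ is the probability that a block of $n$ nodes is connected, which the normalization determines recursively [21]. So (9) and (10) are explicit.

For $R\to\infty$, put $\varepsilon=\langle k\rangle-1$ and $\mu=\varepsilon R^{1/3}$. For $j=2,3$ the moments behave as follows.

- If $\mu\to-\infty$, then $m_2\sim R/|\varepsilon|$ and $m_3\sim R/|\varepsilon|^3$ [22].
- If $\mu$ has a finite limit, again denoted by $\mu$, then $m_j\sim f_j(\mu)R^{2j/3}$, where $f_j(\mu)=\mathbb E\sum_i\gamma_i(\mu)^j$. Janson and Warnke [23] give a formula for the smooth positive function $f_2$.
- If $\mu\to\infty$, then $m_j\sim(SR)^j$.

In the second case, $R^{-2j/3}\sum_U|U|^j$ converges in law by Aldous's theorem. In the third, the local giant has size asymptotic to $SR$ and dominates the sum in probability [22, Appendix A]. The means converge too, because Lemmas 1 and 2 give $\mathbb E(\sum_U|U|^j)^2\le m_j^2+m_{2j}\le Cm_j^2$.

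Substitution in (10) gives the following asymptotic values, however fast $R$ grows relative to $K$.

| Blocks | Threshold $\langle k^*\rangle_c$ | Relative width $w$ | Cluster size $L$ |
|---|---|---|---|
| $\mu\to-\infty$ | $1-\langle k\rangle$ | $N^{-1/3}/(1-\langle k\rangle)$ | $N^{2/3}$ |
| $\mu$ finite | $R^{-1/3}/f_2(\mu)$ | $f_3^{2/3}f_2^{-1}K^{-1/3}$ | $f_2f_3^{-1/3}N^{2/3}$ |
| $\mu\to\infty$ | $1/(S^2R)$ | $K^{-1/3}$ | $SRK^{2/3}$ |

The first and last rows prove (1) to leading order when $|\mu|\to\infty$. For finite $\mu$, formula (1) amounts to replacing $f_2(\mu)$ by $4\max(\mu,0)^2+1/|\mu|$. This is the source of its singularity. The true threshold at $\langle k\rangle=1$ is asymptotic to $R^{-1/3}/f_2(0)$.

The order parameter has a crossover function as well.

**Corollary 1.** *Let $K,R\to\infty$, let $\mu$ have a finite limit, and let $R^{1/3}\langle k^*\rangle\to\nu\in(1/f_2(\mu),\infty)$. Then $R^{1/3}N_1/N$ converges in probability to the unique positive root $\Phi$ of*

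$$\Phi=\mathbb E\sum_i\gamma_i(\mu)\big(1-e^{-\nu\Phi\gamma_i(\mu)}\big).$$

*Proof.* The map $x\mapsto\sum_ix_i(1-e^{-zx_i})$ is continuous on nonnegative sequences in $\ell^2$ and is bounded by $z\|x\|_2^2$. By the second moment bound above, $F_R(z)=R^{-2/3}a(zR^{-2/3})$ converges to $F(z)=\mathbb E\sum_i\gamma_i(1-e^{-z\gamma_i})$.

With $z=R^{2/3}t_*$, equation (9) reads $F_R(z)/z=1/(\kappa R^{1/3})$. The ratio $F(z)/z$ decreases strictly and continuously from $f_2(\mu)$ to $0$. So the roots converge, and $R^{1/3}G\to\Phi$. Since $\rho\to\nu f_2(\mu)>1$, we have $\lambda\to\infty$, and Theorem 1 applies. ∎

**Corollary 2.** *For classical blocks with any $R$ and $p$, the central limit theorem of Theorem 3 holds whenever $K\to\infty$, $\lambda\to\infty$ and $\rho=O(1)$.*

*Proof.* We must show that $t_*\zeta=O(1)$, and we may pass to subsequences. If $R$ is bounded, then so are $\zeta$ and $t_*\le\rho$. So let $R\to\infty$ in one of the three regimes above.

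Put $g=a(t)/R=\mathbb P(\xi_{U_i}\le t)$. Apply Harris's inequality to the $R-1$ possible neighbours of $i$. It gives $1-g\ge e^{-t}(1-pg)^{R-1}$. For $\varepsilon\le1$ and $R\ge32$, taking logarithms yields $g^2/4\le t+\varepsilon g$. Hence $G\le C(S+\sqrt{t_*})$, a bound that is trivial for $\varepsilon>1$. Since $t_*=\rho G/\chi$,

$$t_*=O\big(S/\chi+1/\chi^2\big).\tag{18}$$

If $\mu\to-\infty$, then $S=0$ and $m_3\sim R\chi^3$. The tree-graph inequality $\mathbb Es^j\le(2j-3)!!\,\chi^{2j-1}$ [24] then gives $\zeta=O(\chi^2)$.

In the other two regimes we use $\zeta\le Cm_3^{1/3}$. For finite $\mu$ we have $\zeta=O(R^{2/3})$, $\chi\asymp R^{1/3}$ and $S=O(R^{-1/3})$. For $\mu\to\infty$ we have $\zeta=O(SR)$, $\chi\sim S^2R$ and $S^3R\to\infty$. In each case (18) gives $t_*\zeta=O(1)$. ∎

## 5 Summary

We have studied percolation in a network of $K$ statistically identical blocks joined by random global edges, assuming only that all edges are independent. Two moments of the local cluster sizes fix the threshold, the width of the critical window and the scale of the critical clusters. For $K\to\infty$ the transition always belongs to the Erdős–Rényi class, whatever the critical behaviour of the block itself. Above the window, equation (9) gives the giant component with a relative error of order at most $\lambda^{-3/2}+K^{-1/2}$ and with sub-Gaussian tails.

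For the classical blockmodel, these results establish the threshold formula of [2] away from the local critical window and replace it inside that window. They also give the Gaussian fluctuations of the giant component from the edge of the global window up to any fixed multiple of the threshold. Blocks with different laws, and the limit laws far above the threshold, are not covered here.
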